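\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}
\newtheorem{Thm}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[Lemma]{Definition}
\newtheorem{Example}[Lemma]{Example}
\numberwithin{Lemma}{section}
\numberwithin{equation}{section}

\newcommand{\BBB}{\mathscr B}
\newcommand{\DDD}{\mathscr D}
\newcommand{\FFF}{\mathscr F}
\newcommand{\LLL}{\mathscr L}
\newcommand{\WWW}{\mathscr W}
\newcommand{\NNN}{\mathcal N}
\newcommand{\SSS}{\mathcal S}
\newcommand{\tBBB}{\tilde{\mathscr B}}
\newcommand{\Fb}{\mathfrak b}
\newcommand{\Fc}{\mathfrak c}
\newcommand{\Fd}{\mathfrak d}
\newcommand{\Fm}{\mathfrak m}
\newcommand{\Fn}{\mathfrak n}
\newcommand{\FF}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
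\newcommand{\perf}{\mathrm{perf}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Win}{Win}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Windows with connection]
{Windows with connection and finite group schemes over prisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every bounded oriented prism $(A,E)$ we classify $p$-divisible
groups and finite flat group schemes of $p$-power order over $A/E$
by windows over $A$ with a connection. For regular rings these are
Breuil windows and Breuil modules with a solution of one explicit
equation. The prime, the residue fields, and the lift of Frobenius
are arbitrary. For complete noetherian local rings whose residue
field has a finite $p$-basis we determine exactly when the
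connection can be omitted.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime. By a \emph{prism} we mean a bounded oriented
prism in the sense of \cite{BS}. This is a $\delta$-ring $A$, with
Frobenius $\sigma(a)=a^p+p\delta(a)$, and a non-zero divisor
$E\in A$ such that $A$ is $(p,E)$-adically complete, $\delta(E)$ is
a unit, and the ring
$$
R=A/EA
$$
has bounded $p$-power torsion. Every complete regular local ring of
residue characteristic $p$ occurs as $R$, with
$A=C[[x_1,\ldots,x_r]]$ for a Cohen ring $C$.

We fix an ideal $\Fc\subseteq A$. In general $\Fc=(p,E)$; if $A$ is
noetherian we allow any larger ideal for which $A$ is complete. Let
$k$ be the perfect closure of $A/\Fc$ and let $W=W(k)$. The map
$A\to k$ lifts uniquely to a $\delta$-homomorphism $A\to W$, under
which $E$ and $\sigma(E)$ become unit multiples of $p$. The module
$$
\Omega=\varprojlim\;\Omega^1_A\otimes_AW/p^nW
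$$
carries a $\sigma$-linear endomorphism $\sigma_1$ with
$$
\sigma_1(da)=\frac p{\sigma(E)}\bigl(a^{p-1}da+d\delta(a)\bigr).
$$

We consider triples $(Q,\phi,\psi)$ where $Q$ is an $A$-module and
$\phi:Q\to Q^{(\sigma)}$ and $\psi:Q^{(\sigma)}\to Q$ are linear maps
with $\phi\psi=E$ and $\psi\phi=E$. Here
$Q^{(\sigma)}=A\otimes_{\sigma,A}Q$. A triple is a
\emph{Breuil window} if $Q$ is finite projective; then $\phi$
determines $\psi$. For noetherian $A$, it is a \emph{Breuil module}
if $Q$ is finitely generated, killed by a power of $p$, and of
projective dimension at most one. Put $P=Q^{(\sigma)}$ and define
$F:P\to P$ by $F(x)=1\otimes\psi(x)$. A \emph{connection} on
$(Q,\phi,\psi)$ is an additive map $\nabla:P\to P\otimes_A\Omega$
with $\nabla(ax)=a\nabla(x)+x\otimes da$ and
\begin{equation}
\label{Eq-hor}
\nabla(1\otimes q)=(F\otimes\sigma_1)\bigl(\nabla(\phi(q))\bigr)
\qquad\text{for }q\in Q.
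\end{equation}
Neither integrability nor nilpotence is required.

\begin{Thm}
\label{Th-reg}
If $R$ is regular, then $p$-divisible groups over $R$ are equivalent
to Breuil windows with connection, and finite flat group schemes of
$p$-power order over $R$ are equivalent to Breuil modules with
connection.
\end{Thm}

For $p$-divisible groups over local rings, regularity is not needed.

\begin{Thm}
\label{Th-loc}
Let $A$ be a complete noetherian local prism with maximal ideal
$\Fc=\Fm$ and residue field $k_0$. Then $p$-divisible groups over $R$
are equivalent to Breuil windows with connection. If $k_0$ has a
finite $p$-basis, the following conditions on the resulting functor
from $p$-divisible groups to Breuil windows are equivalent.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item The functor is an equivalence.
\item The functor is fully faithful.
\item The field $k_0$ is perfect, and $\delta$ is nilpotent on
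$J/\Fm J$, where $J$ is the kernel of $A\to W$.
\end{enumerate}
If they hold and $A$ has no $p$-torsion, then finite flat group
schemes of $p$-power order over $R$ are equivalent to Breuil modules.
\end{Thm}

Both theorems are deduced from the following one. Here windows are
complexes, and $\Omega^1_A$ is replaced by the cotangent complex;
see Definitions \ref{Def-win} and \ref{Def-conn}.

\begin{Thm}
\label{Th-main}
For every prism $(A,E)$, the $p$-divisible groups over $R$ are
equivalent to the projective windows with connection over $A$, and
the finite flat group schemes of $p$-power order over $R$ are
equivalent to the torsion windows with connection over $A$. The
equivalences are natural in $(A,\Fc)$.
\end{Thm}

Our starting point is the theorem of Lau \cite{La1}, which extends
results of Kisin \cite{Kis} and of Vasiu and Zink \cite{VZ}. It
classifies both kinds of groups without connections over complete
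regular local rings when $p$ is odd and (c) holds. The case $p=2$ is
treated in \cite{La2}; see also \cite{CL}. Theorem \ref{Th-loc} shows
that Lau's condition on the lift of Frobenius is necessary, and it
gives the classification when the condition fails.

Classifications with a connection are due to de Jong \cite{dJ} in
characteristic $p$, to Brinon and Trihan \cite{BT} and Gao \cite{Gao}
for discrete valuation rings, and to Kim \cite{Kim} essentially for
formally smooth algebras over such rings. All of them assume a finite
$p$-basis. Kim's equivalence needs $p\geq3$, and its finite version
concerns groups $H$ for which all $H[p^i]$ are flat.
Theorem \ref{Th-reg} has none of these restrictions.

Over general bases one has classifications by prismatic crystals
\cite{ALB} in the quasi-syntomic case, by $F$-gauges \cite{GM,MM},
and by sheared displays \cite{HL}. Ansch\"utz and Le Bras ask in the
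introduction of \cite{ALB} for a description of their crystals in
the style of modules with Frobenius and connection.
Theorem \ref{Th-main} provides one for rings of the form $A/E$.
The closest earlier work is that of Madapusi and Mondal \cite{MM}.
They construct a functor to Breuil modules for any prism without
$p$-torsion and prove that it is an equivalence for connected groups,
and for all groups over semiperfectoid rings or complete local
$\FF_p$-algebras under suitable nilpotence conditions.

\subsection*{Frames and descent}

Our only input from Dieudonn\'e theory is the classification of
\cite{GM,MM} over semiperfectoid rings, which is stated as
Theorem \ref{Th-input}. By descent we may assume that $\sigma$ is
surjective on $A$. Then a window with connection is the same as a
window over a square zero extension $\tilde A$ of $A$, and the
prismatic cohomology of $R$ maps onto $\tilde A$. The main point is
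that the divided Frobenius is topologically nilpotent on the kernel,
with no hypothesis on $A$. It suffices to check this in a universal
example, which is done in Lemma \ref{Le-nil}.

Comparing frames by means of such a nilpotence is the method of Zink
and Lau; see \cite[Theorem 3.2]{La1}. It is applied to semiperfect
and semiperfectoid rings in \cite{La3,MM}. The idea of treating a
connection as the solution of a fixed point equation like
\eqref{Eq-hor} comes from Faltings \cite{Fa} and Vasiu \cite{Va}.

\subsection*{Complements}

For finite group schemes over singular rings the functor to Breuil
modules need not be faithful (Example \ref{Ex-sing}), which is why
Theorem \ref{Th-main} uses complexes. The finite $p$-basis cannot be
dropped from the criterion of Theorem \ref{Th-loc}
(Example \ref{Ex-inf}). Prisms whose ideal is only locally principal
are not considered here.

\medskip

Finite flat group schemes are commutative and locally free.
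From now on rings and $\delta$-rings are animated
$\ZZ_{(p)}$-algebras (see \cite{BL2}), modules are complexes, and
surjectivity refers to $\pi_0$. Tensor products, completions, and
quotients like $M/p$ are derived. Quotients by ideals or submodules
of discrete objects have their usual meaning.

%----------------------------------------------------------------
\section{Frames and windows}

We use a variant of the graded frames of \cite{La4} and \cite{GM}.
Let $Z=\ZZ_{(p)}\{E\}$ be the free $\delta$-ring on $E$ and put
$\theta=\sigma(E)$. A $Z$-module is called \emph{complete} if it is
derived $(p,E)$-complete and $\delta(E)$ acts invertibly on it.
An \emph{animated prism} is a complete $\delta$-algebra over $Z$.

\begin{Defn}
A frame $\FFF=(S,T,\sigma)$ consists of a $\ZZ$-graded
$\ZZ[t]$-algebra $S$ with $\deg t=-1$, a graded $S_0$-algebra $T$
which is isomorphic to $S_0[v^{\pm1}]$ with $\deg v=1$, and a
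homomorphism of graded rings $\sigma:S\to T$, subject to:
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item $t:S_i\to S_{i-1}$ is an isomorphism for $i\leq0$,
\item $p$ and $t\,\pi_0S_1$ lie in the Jacobson radical of $\pi_0S_0$.
\end{enumerate}
Homomorphisms of frames are maps of these diagrams. They need not
preserve $v$.
\end{Defn}

\begin{Example}
An animated prism $A$ defines a frame $\BBB(A)$ with
$$
S=A[t,u]/(tu-E),\qquad T=A[v^{\pm1}],
$$
where $\sigma$ extends the Frobenius of $A$ by $\sigma(u)=v$ and
$\sigma(t)=\theta v^{-1}$.
\end{Example}

\begin{Example}
\label{Ex-filt}
We call a frame \emph{filtered} if $S$ is discrete and $t$ and
$\sigma(t)$ are non-zero divisors in $S$ and $T$. Then $S$ is the
Rees algebra of a filtration of $S_0$, and $T=\bigoplus_{i\in\ZZ}I^i$
for the ideal $I\subseteq S_0$ generated by $\sigma(t)v$.
A homomorphism of filtered frames is a filtered homomorphism
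$S_0\to S_0'$ which commutes with $\sigma$ and satisfies $IS_0'=I'$.
\end{Example}

Let $\FFF$ be a frame. Each maximal ideal of $\pi_0S_0$, with residue
field $\kappa$, gives a graded homomorphism $S\to\kappa$, which we
call a closed point. By (i) and (ii) these account for all maximal
homogeneous ideals of $\pi_0S$. So Nakayama's lemma holds for finitely
generated graded modules with respect to the closed points.

A perfect graded $S$-module $M$ is called \emph{minuscule} if the
grading of each $M\otimes_S\kappa$ is supported in $\{-1,0\}$. It has
\emph{amplitude} $[a,b]$ if $\pi_i(M\otimes_S\kappa)=0$ for all
$\kappa$ and all $i\notin[a,b]$. It is \emph{free} if it is a finite
sum of copies of $S$ and $S(1)$, where $S(j)_i=S_{i+j}$. We consider
the $S_0$-modules
$$
\tau^*M=M[t^{-1}]_0,\qquad \sigma^*M=(M\otimes_ST)_0.
$$

\begin{Defn}
\label{Def-win}
A window over $\FFF$ is a minuscule module $M$ with an isomorphism
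$\sigma^*M\cong\tau^*M$. A window or minuscule module is
\emph{projective} if it has amplitude $[0,0]$. It is \emph{torsion}
if it has amplitude $[0,1]$ and is killed by a power of $p$.
\end{Defn}

Windows form an idempotent complete stable $\infty$-category
$\Win(\FFF)$, and a homomorphism of frames $\alpha$ gives a base
change functor $\alpha_*$. For windows $M,M'$ and
$H=M^\vee\otimes_SM'$ we have $\sigma^*H\cong\tau^*H$ and
\begin{equation}
\label{Eq-RHom}
\RHom(M,M')=\fib(\tau-\sigma:H_0\to\tau^*H).
\end{equation}
In particular, a window is killed by a power of $p$ if and only if
its underlying module is.

\begin{Lemma}
\label{Le-free}
Every connective minuscule module receives a surjection from a free
module. The free windows generate $\Win(\FFF)$ under shifts, cones,
and direct summands.
\end{Lemma}

\begin{proof}
The first assertion is Nakayama's lemma. Let $M$ be a window of
amplitude $[0,b]$ and let $V\to M$ be surjective with $V$ free.
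We get surjections $f:\sigma^*V\to\tau^*M$ and $g:\tau^*V\to\tau^*M$
from free $S_0$-modules of equal rank. Each factors through the
other, so the maps $(f,0)$, $(f,g)$, $(0,g)$ from
$\sigma^*V\oplus\tau^*V$ differ by elementary automorphisms. Hence
$V\oplus V$ has a window structure for which the surjection onto $M$
through the first factor is a map of windows. For $b\geq1$ its fibre
has amplitude $[0,b-1]$. By induction we may assume that $b=0$.
Then $V=M\oplus M'$ as modules, and
$$
\sigma^*M'\oplus\tau^*V\cong\sigma^*M'\oplus\sigma^*M\oplus\tau^*M'
\cong\sigma^*V\oplus\tau^*M'.
$$
So $M'\oplus V$ has a window structure, and its sum with $M$ is free.
\end{proof}

\subsection*{Limits}
We will use three standard properties of perfect modules, in the
graded case and restricted to minuscule objects.
\begin{enumerate}
\item[(L1)] They satisfy faithfully flat descent.
\item[(L2)] If all $S_i$ are derived complete for elements
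$c_1,\ldots,c_r$ of $S_0$, then modules over $S$ are equivalent to
compatible systems over the derived quotients
$S/(c_1^m,\ldots,c_r^m)$.
\item[(L3)] For surjections $S'\to S'''\leftarrow S''$, the category
of modules over $S'\times_{S'''}S''$ is the fibre product of the
three categories of modules.
\end{enumerate}
In (L2), full faithfulness expresses completeness; for essential
surjectivity one lifts generators to reduce to projective objects and
then lifts idempotents. Property (L3) follows from
\cite[16.2.0.2, 16.2.3.1]{SAG} by descent for the action of
$\mathbb G_m$.

%----------------------------------------------------------------
\section{Crystalline homomorphisms}

As in \cite{La1}, a homomorphism $\alpha:\FFF\to\FFF'$ is called
\emph{crystalline} if $\alpha_*$ is an equivalence. We need a derived
form of \cite[Theorem 3.2]{La1}; related statements appear in
\cite{GM,MM}.

Assume that $\FFF$ receives a homomorphism from $\BBB(B)$ for an
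animated prism $B$. This fixes $v$ and makes $S_0$ a $Z$-algebra
compatibly with $\sigma$. Let $\Fd$ be the fibre of $S\to S'$, and
assume that $t:\Fd_1\to\Fd_0$ is an isomorphism. Then
$\sigma_1=v^{-1}\sigma t^{-1}$ is a $\sigma$-linear endomorphism of
$\Fd_0$.

For free windows $M,M'$ over $\FFF$, the module $H$ of
\eqref{Eq-RHom} is a sum of $n$ modules $S(j)$ with $|j|\leq1$. For
these $j$ the map $\tau:\Fd_j\to\Fd_0$ is an isomorphism, which
identifies $v^{-j}\sigma$ with $(\sigma(t)v)^{1-j}\sigma_1$. Thus we
have a fibre sequence
\begin{equation}
\label{Eq-fib}
\fib(1-g\sigma_1\mid\Fd_0^n)\to\RHom(M,M')
\to\RHom(\alpha_*M,\alpha_*M')
\end{equation}
for a matrix $g$ over $\pi_0S_0$. If $M=S^n$ and $M'=S(1)$ as
modules, $g$ is the matrix of the isomorphism
$\sigma^*H\cong\tau^*H$.

For a $Z$-module $N$ with a $\sigma$-linear endomorphism $\sigma_1$
let
$$
\Theta(N)=\varinjlim\bigl(N\otimes_ZZ/(p,E),\;
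\sigma_1\otimes\sigma\bigr).
$$
The functor $\Theta$ is exact and preserves colimits.

\begin{Thm}
\label{Th-crys}
In this situation assume that $\Fd_0$ is connective and complete and
that $\Theta(\Fd_0)=0$. Then $\alpha$ is crystalline, and $\alpha_*$
preserves and reflects projective windows and torsion windows.
\end{Thm}

\begin{proof}
We claim that $1-g\sigma_1$ is invertible on $\Fd_0^n$ for every $g$.
By completeness this can be checked after tensoring with $Z/(p,E^m)$
for all $m$. For $m\geq1$ the map $\sigma$ is zero on
$(p,E^m)/(p,E^{m+1})$, so it suffices to tensor with $Z/(p,E)$.
By assumption $\sigma_1$ is then elementwise nilpotent on the
homotopy groups. The same holds for $g\sigma_1$ because
$(g\sigma_1)^j=g\sigma(g)\cdots\sigma^{j-1}(g)\sigma_1^j$, and the
claim follows.

By \eqref{Eq-fib} and Lemma \ref{Le-free}, $\alpha_*$ is fully
faithful. The map $\pi_0S_0\to\pi_0S_0'$ is surjective, and its kernel
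lies in $t\,\pi_0S_1$, thus in the radical. So invertible matrices
lift, and therefore free windows lift. By Lemma \ref{Le-free} again,
$\alpha_*$ is an equivalence. The last assertion follows because the
two frames have the same closed points.
\end{proof}

If $N$ is a module over a $Z$-algebra in which $p$ divides $E$, then
\begin{equation}
\label{Eq-Theta}
\Theta(N)=\varinjlim(N/p,\sigma_1).
\end{equation}
Indeed, the fibre of $N/p\to N\otimes_ZZ/(p,E)$ is $N/p$ with the
operator $E^{p-1}\sigma_1$, which is zero.

%----------------------------------------------------------------
\section{Connections}

First let $A$ be a free $\delta$-algebra over $Z$ on finitely many
generators, with completion $\hat A$. Let $k$ be the perfect closure
of $A[\delta(E)^{-1}]/(p,E)$ and let $W=W(k)$, viewed as a
$\delta$-algebra over $A$. In $W$ the element $E$ is a multiple of
$p$ and $\delta(E)$ is a unit, so $E$ and $\theta$ are unit multiples
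of $p$. Let $\LL$ be the $p$-completion of the free module
$\Omega^1_A\otimes_AW$. Its endomorphism $\sigma$ is divisible by $p$,
and we put $\sigma_1=\sigma/\theta$.

Let $\WWW=\BBB(W)$, with graded ring $S_W$. We define a frame $\LLL$
by
$$
S_\LLL=S_W\oplus(S_W\otimes_W\LL),\qquad
T_\LLL=(W\oplus t\LL)[v^{\pm1}].
$$
Here $S_\LLL$ is the trivial square zero extension with $\LL$ in
degree one, and $\sigma(\omega)=t\sigma_1(\omega)v$ for
$\omega\in\LL$. There are an inclusion $\iota:\WWW\to\LLL$ and a
projection $\rho:\LLL\to\WWW$. The formulas
$$
\partial(a)=a+t\,da,\qquad\partial(u)=u+dE,\qquad
\partial(v)=(1+t\sigma_1(dE))v
$$
for $a\in A$ define a homomorphism $\partial:\BBB(\hat A)\to\LLL$.
Indeed, they respect the relation $tu=E$, and they commute with
$\sigma$ on $a$, $u$, $t$ because $\theta\sigma_1(da)=d\sigma(a)$.

These constructions are functorial in $A$. We extend them to all
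$\delta$-algebras over $Z$ by sifted colimits followed by completion
in each degree. For an animated prism $A$ the result is a diagram
\begin{equation}
\label{Eq-diag}
\BBB(A)\xrightarrow{\ \partial\ }\LLL\xleftarrow{\ \iota\ }\WWW
\end{equation}
with a retraction $\rho$ of $\iota$. It has the form described above,
where now $k$ is the perfect closure of $\pi_0A/(p,E)$ and
$$
\LL=\LL(A)=(L_{A/\ZZ}\otimes_AW)^\wedge_p.
$$
This holds because cotangent complexes and perfect closures commute
with sifted colimits, and perfect animated $\FF_p$-algebras are
discrete.

Given an ideal $\Fc\supseteq(p,E)$ of $\pi_0A$, we replace $k$ by the
perfect closure of $\pi_0A/\Fc$ and change the base of $\WWW$, $\LL$,
$\LLL$ accordingly. If $A$ is discrete, then $\Omega$ is the classical
$p$-adic completion of $\pi_0\LL$, and $\sigma_1$ is given by the
formula of the introduction.

\begin{Defn}
\label{Def-conn}
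The category of windows with connection is
$$
\Win^\nabla(A,\Fc)=\Win(\BBB(A))\times_{\Win(\LLL)}\Win(\WWW).
$$
We omit $\Fc$ if it is $(p,E)$. An object is projective or torsion if
its window over $\BBB(A)$ is.
\end{Defn}

Applying $\rho_*$, we see that an object is a window $M$ over
$\BBB(A)$ with an isomorphism
$$
\varepsilon:\partial_*M\cong\iota_*M_W,\qquad
M_W=\rho_*\partial_*M,
$$
which lifts the identity of $M_W$. If $M$ is killed by a power of $p$,
so is $(M,\varepsilon)$, by \eqref{Eq-RHom}. For two objects with
free underlying windows, \eqref{Eq-fib} applied to $\rho$ is split by
$\iota$ and gives a fibre sequence
\begin{equation}
\label{Eq-nabla}
\RHom^\nabla(M,M')\to\RHom(M,M')\to\fib(1-g\sigma_1\mid\LL^n),
\end{equation}
where the matrix $g$ over $W$ depends only on $M_W$ and $M'_W$.

%----------------------------------------------------------------
\section{Dieudonn\'e frames}

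A $p$-complete ring $R$ is semiperfectoid if a perfectoid ring maps
onto it. Its prismatic cohomology $(\Delta_R,I)$ with the Nygaard
filtration then gives a frame
$$
\DDD_R=\Bigl(\bigoplus\NNN^i\Delta_R,\ \bigoplus I^i,\ \sigma\Bigr);
$$
see \cite[\S6.11]{GM}. On algebras over a fixed perfectoid ring, each
term preserves sifted colimits up to $(p,I)$-completion
\cite[\S\S5.1, 5.6]{BL1}. If $R$ is quasi-regular semiperfectoid,
$(\Delta_R,I)$ is the initial prism, in the general sense of
\cite{BS}, with a map $R\to\Delta_R/I$. This map is $p$-completely
flat, $\NNN^i\Delta_R=\sigma^{-1}(I^i)$, and
$\Delta_R/\NNN^1\Delta_R\cong R$; see \cite[\S\S7, 12]{BS} and
\cite[\S5.6]{BL1}.

\begin{Thm}[Gardner--Madapusi, Madapusi--Mondal]
\label{Th-input}
Let $R$ be a discrete and $p$-adically complete semiperfectoid ring.
There are equivalences, natural in $R$, between $p$-divisible groups
over $R$ and projective windows over $\DDD_R$, and between finite flat
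group schemes of $p$-power order over $R$ and torsion windows over
$\DDD_R$. The modules of $\QQ_p/\ZZ_p$ and $\mu_{p^\infty}$ are $S$
and $S(1)$.
\end{Thm}

This is \cite[Theorem A]{GM}, in the limit over all truncations, and
\cite[Theorem A]{MM}. These are phrased in terms of perfect $F$-gauges
with Hodge--Tate weights in $\{0,1\}$, which are the windows over
$\DDD_R$ by \cite[Theorem 6.11.7]{GM} and (L2).

We call an animated prism $A$ \emph{semiperfect} if $\sigma$ is
surjective on it. Then the perfect $\delta$-ring $\varprojlim_\sigma A$
maps onto $A$. After lifting $E$ and completing we get a perfect prism
$B$ which maps onto $A$. So $R=A/E$ is semiperfectoid, $\pi_0\LL=0$,
and both maps in \eqref{Eq-diag} are surjective. We put
$$
\tBBB(A)=\BBB(A)\times_\LLL\WWW=(\tilde S,\tilde T,\sigma),
\qquad\tilde A=\tilde S_0.
$$
Each $\tilde S_i$ is an extension of $A$ by $\LL[-1]$. Since
$\LL(B)=0$, there is a map $\BBB(B)\to\tBBB(A)$. It follows that
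$\tBBB(A)$ is a frame with the same closed points as $\BBB(A)$.
By (L3),
\begin{equation}
\label{Eq-patch}
\Win(\tBBB(A))\cong\Win^\nabla(A).
\end{equation}

\begin{Thm}
\label{Th-kappa}
For semiperfect animated prisms $A$ there is a natural crystalline
homomorphism $\varkappa:\DDD_R\to\tBBB(A)$. It preserves and reflects
projective windows and torsion windows.
\end{Thm}

\subsection*{The universal example}

For $n,m\geq0$ let $s_{n,m}$ be the projection of the perfect closure
$$
\ZZ_{(p)}\{E,x_1,\ldots,x_n,y_1,\ldots,y_m\}_\perf
$$
onto its quotient by all $\delta^j(y_l)$ with $j\geq0$. In the next
two lemmas $B\to A$ is the completion of $s_{n,m}$, and $K$ is its
kernel.

A free $\delta$-ring is a polynomial ring with faithfully flat
Frobenius \cite[Lemma 2.11]{BS}. So $p$, $E$ and the $\delta^j(y_l)$
form a regular sequence in its perfect closure. It follows that $A$
is discrete, $(p,E)$ is regular on $A$, and $R$ is quasi-regular
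semiperfectoid without $p$-torsion. Moreover $\LL=N[1]$, where $N$ is
the completed free $W$-module on the $\delta^j(y_l)$, and the natural
map
\begin{equation}
\label{Eq-KN}
K/\Ker(B\to k)K\to N/pN
\end{equation}
is bijective.

Thus $\tilde A$ is a discrete square zero extension of $A$ by $N$.
The map $B\to\tilde A$ restricts to the natural map $K\to N$, so it is
surjective by completeness. As $p$ and $\theta$ are injective on $A$
and $N$, they are injective on $\tilde A$. Hence $\tilde A$ is a
$\delta$-ring quotient of $B$, and $\tBBB(A)$ is the filtered frame
with ideal $\theta\tilde A$ and
$$
\tilde S_i=E^i\tilde A+p^{i-1}N\qquad(i\geq1).
$$
On $N$ we have $\sigma=p\delta$. So $\sigma_1=\sigma/\theta$ maps
$\delta^j(y_l)$ to a unit multiple of $\delta^{j+1}(y_l)$, and
\begin{equation}
\label{Eq-inj}
\sigma_1\text{ is injective on }N/pN.
\end{equation}

\begin{Lemma}
\label{Le-kappa}
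In the universal example there is a homomorphism
$\varkappa:\DDD_R\to\tBBB(A)$, which is natural for all maps between
these prisms $A$.
\end{Lemma}

\begin{proof}
Let $\Delta=\Delta_R$. The pair $(\tilde A,\theta)$ is a prism, and
$\sigma$ induces a map $R=\tilde A/\tilde S_1\to\tilde A/\theta$.
The universal property gives $\varkappa:\Delta\to\tilde A$. It is
natural because it depends only on the frame $\tBBB(A)$. By Example
\ref{Ex-filt} it remains to show that
$\varkappa(\NNN^i\Delta)\subseteq\tilde S_i$ for $i\geq1$.

Let $h:(\Delta,I)\to(A,E)$ be the canonical map. By uniqueness, the
composite $\Delta\to\tilde A\to A$ is $\sigma h=h\sigma$, which sends
$\NNN^i\Delta$ into $E^iA$. So for $x\in\NNN^i\Delta$ we can write
$\varkappa(x)=E^ia+\nu$ with $a\in\tilde A$ and $\nu\in N$. Then
$\sigma(\nu)$ lies in $\theta^i\tilde A\cap N=\theta^iN$. This means
that $\sigma_1(\nu)\in p^{i-1}N$, and \eqref{Eq-inj} gives
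$\nu\in p^{i-1}N$.
\end{proof}

For the perfect prism $B$ the map $\varkappa$ is an isomorphism
$\DDD_{B/E}\cong\BBB(B)$. We use it to view $\Delta$ as a $B$-algebra.
Then $I=\theta\Delta$, and $\varkappa:\Delta\to\tilde A$ is
$B$-linear, thus surjective. By the construction of the initial prism
\cite[Proposition 7.2]{BS}, the $B$-algebra $\Delta/(p,E)\Delta$ is
generated by the elements $\delta^j(\sigma(x)/\theta)$ with $x\in K$.
The sequence $(\theta,p)$ is regular on $\Delta$, so $(p,E)$ is
Koszul regular on $\Delta$.

\begin{Lemma}
\label{Le-nil}
In the universal example, $\varkappa$ satisfies the hypotheses of
Theorem \ref{Th-crys}.
\end{Lemma}

\begin{proof}
Both frames have $S_0/S_1=R$, so $\Fd_1=\Fd_0$. This module is
discrete and complete. Let $\Fb$ be the kernel of
$\Delta\to\tilde A\to A$. It lies in $\NNN^1\Delta$ and is stable under
$\delta$ and under $\sigma_1=\sigma/\theta$, and $(p,E)$ is Koszul
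regular on it. In view of the exact sequence
$$
0\to\Fd_0\to\Fb\to N\to0
$$
we must show that $\Theta(\Fb)\to\Theta(N)$ is an isomorphism. Let
$$
\Fn=\{x\in\Fb\mid\sigma_1^j(x)\in(p,E)\Fb\text{ for large }j\}.
$$
This is an ideal of $\Delta$ stable under $\sigma_1$, and
$\Theta(\Fb)=\varinjlim(\Fb/\Fn,\sigma_1)$. By \eqref{Eq-inj}, $\Fn$
maps to zero in $N/pN$. By \eqref{Eq-Theta} it suffices to show that
$\Fb/\Fn\to N/pN$ is bijective. We use two observations.

\smallskip
(1) \emph{If $a\in\Delta$ maps to zero in $k$, then
$a\Fb\subseteq\Fn$.} Indeed, $a$ is nilpotent in $R/p$, so
$a^{p^j}\in\NNN^1\Delta+p\Delta$ for some $j$. Then
$\sigma^{j+1}(a)\in(p,\theta)\subseteq(p,E)$, and we have
$\sigma_1^{j+1}(ax)=\sigma^{j+1}(a)\sigma_1^{j+1}(x)$ for $x\in\Fb$.

\smallskip
(2) \emph{For $x\in\Fb$ we have
$\delta(x)\equiv\delta(E)\sigma_1(x)$ modulo $\Fn$.} Indeed, let
$y=\sigma_1(x)$. Applying $\delta$ to $\sigma(x)=\theta y$ gives
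$$
\sigma(\delta(x))=\sigma(\delta(E))\sigma(y)+\theta^p\delta(y).
$$
Hence $\sigma_1(\delta(x)-\delta(E)y)=\theta^{p-1}\delta(y)$, which
lies in $(p,E)\Fb$.

\smallskip
Let $\Fb'\subseteq\Fb$ be the sum of $\Fn$ and the image of $K$.
It is an ideal because $\Delta=B+\Fb$ and $\Fb^2\subseteq\Fn$ by (1).
Since $\delta(K)\subseteq K$ and $\delta(E)$ is a unit, (2) shows that
$\Fb'$ is stable under $\sigma_1$, and then that it is stable under
$\delta$. So $\Fb'$ contains all $\delta^j(\sigma_1(x))$ with
$x\in K$, which gives $\Delta=B+\Fb'+(p,E)\Delta$. We also have
$$
(p,E)\Delta\subseteq B+(p,E)\Fb\subseteq B+\Fb'.
$$
Thus $\Delta=B+\Fb'$ and therefore $\Fb=\Fb'$. Together with (1) this
shows that the bijection \eqref{Eq-KN} factors through a surjection
onto $\Fb/\Fn$. Hence $\Fb/\Fn\cong N/pN$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th-kappa}]
Let $\SSS$ be the $\infty$-category of surjections of $\delta$-rings
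$B\to A$ such that $\sigma$ is invertible on $B$, equipped with an
element $E\in A$. Let $\SSS'$ be defined in the same way with
$E\in B$. The completion $\hat A$ is a semiperfect animated prism, so
$\DDD_{\hat A/E}$ and $\tBBB(\hat A)$ define functors $\DDD$ and
$\tBBB$ on $\SSS$. It suffices to construct $\varkappa$ on $\SSS$,
because a semiperfect animated prism $A$ gives functorially the object
$\varprojlim_\sigma A\to A$.

Let $\SSS_0\subset\SSS$ and $\SSS_0'\subset\SSS'$ be the full
subcategories of the objects $s_{n,m}$. If $s=(B\to A)$ lies in
$\SSS'$ and has fibre $K$, then
$$
\Map_{\SSS'}(s_{n,m},s)=B^n\times K^m.
$$
The functor $s\mapsto(B,K)$ is conservative and preserves sifted
colimits. So the $s_{n,m}$ are compact projective generators of
$\SSS'$, closed under finite coproducts, and $s$ is the colimit of the
sifted category $(\SSS'_0)_{/s}$; see \cite[\S5.5.8]{HTT}. Up to
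completion in each degree, $\DDD$ and $\tBBB$ preserve this colimit.

The lifts of $E$ from $A$ to $B$ form a torsor under $K$. Hence the
morphism $s_{n,m}\to s_{n,m+1}$ of $\SSS$ given by
$E\mapsto E+y_{m+1}$ induces
$$
\Map_{\SSS'}(s_{n,m+1},s')\cong\Map_\SSS(s_{n,m},s')
\qquad\text{for }s'\in\SSS'.
$$
So the functor $(\SSS'_0)_{/s}\to(\SSS_0)_{/s}$ has a left adjoint and
is therefore cofinal. Let $\DDD^\circ$ be the left Kan extension of
$\DDD$ from $\SSS_0$ to $\SSS$, formed in diagrams of graded rings.
We have shown that for $s\in\SSS$ and any lift of $E$, the map
$\DDD^\circ(s)\to\DDD(s)$ is the completion in each degree.

Lemma \ref{Le-kappa} gives a natural map $\DDD^\circ\to\tBBB$. The
terms of $\tBBB$ are complete for every lift of $E$. So for each
morphism $s\to s'$ in $\SSS$, the space of extensions of
$\DDD^\circ(s)\to\tBBB(s')$ to $\DDD(s)$ is contractible. Taking the
limit over all $s\to s'$ we get a unique natural extension
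$\varkappa:\DDD\to\tBBB$.

The hypotheses of Theorem \ref{Th-crys} are stable under completed
sifted colimits in $\SSS'$. They hold on $\SSS_0'$ by Lemma
\ref{Le-nil}, so they hold for every $s$.
\end{proof}

%----------------------------------------------------------------
\section{Classification of group schemes}

Let $A$ and $\Fc$ be as in the introduction. In this section a
\emph{group} is either a $p$-divisible group or a finite flat group
scheme of $p$-power order, and the subscript in $\Win^\nabla_\circ$
selects the projective or the torsion objects accordingly.

\begin{proof}[Proof of Theorem \ref{Th-main}]
Let $U$ be the free $\delta$-ring on the set $A$, with its map to $A$.
The map $U\to U_\perf$ is faithfully flat. Let $A^\bullet$ be the
$\Fc$-adic completion of the \v Cech nerve of
$A\to A\otimes_UU_\perf$. It is functorial in $(A,\Fc)$. Each $A^n$ is
a prism, and $R^n=A^n/E$ is $\Fc$-adically complete. For $\Fc=(p,E)$
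this follows from \cite[Lemma 3.7]{BS}, and for noetherian $A$ it holds
because $A^n$ is flat over $A$. Each $A^n$ is semiperfect, being a
quotient of a completion of $U_\perf^{\otimes(n+1)}$ at a finitely
generated ideal that contains $p$.

\smallskip
\emph{Step 1: both sides satisfy descent along $A^\bullet$.}
For groups this is faithfully flat descent modulo the powers of $\Fc$.
For $\Win(\BBB(A))$ it follows from (L1) and (L2). The perfect closure
of $A^n/\Fc A^n$ is $k$, so the frame $\WWW$ does not depend on $n$.
Let $Y$ be the cofibre of $\LL(A)\to\LL(A^0)$. The cofibre of
$\LL(A)\to\LL(A^\bullet)$ is the cosimplicial module
$[n]\mapsto\bigoplus_{i\in[n]}Y$, which is contractible. So
$\LL(A)=\varprojlim\LL(A^\bullet)$, and by \eqref{Eq-RHom} the functor
from $\Win(\LLL)$ to the corresponding limit of categories is fully
faithful. For the fibre products this suffices to give
$$
\Win^\nabla(A,\Fc)\cong\varprojlim\Win^\nabla(A^\bullet,\Fc).
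$$

\emph{Step 2: groups over $R^n$ are equivalent to
$\Win^\nabla_\circ(A^n,\Fc)$, naturally in $n$.}
Write $A'=A^n$ and $R'=R^n$. By Theorems \ref{Th-input} and
\ref{Th-kappa} and by \eqref{Eq-patch}, groups over $R'$ are naturally
equivalent to $\Win^\nabla_\circ(A')$. This settles the case
$\Fc=(p,E)$. For noetherian $A$ we must show that the natural functor
\begin{equation}
\label{Eq-c}
\Win^\nabla_\circ(A')\to\Win^\nabla_\circ(A',\Fc)
\end{equation}
is an equivalence.

Let $\Fc=(p,a_1,\ldots,a_r)$ with $a_1=E$. Since $A'$ is a quotient of
the Witt ring of a perfect ring, there are $c_i\in A'$ with
$\delta(c_i)=0$ and $c_i\equiv a_i$ modulo $p$. They map to zero in
$W$. If we write $E=c_1+pw$, then $w$ is a unit in $W$ and thus in
$A'$. So the $c_i$ generate $\Fc R'$. We form the semiperfect animated
prisms
$$
A'_m=A'\otimes_{\ZZ_{(p)}[c_1,\ldots,c_r]}
\ZZ_{(p)}[c_1,\ldots,c_r]/(c_1^m,\ldots,c_r^m).
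$$
The perfect closure of $\pi_0A'_m/(p,E)$ is $k$. The cofibre of the map
from the module $\LL$ of $(A',\Fc)$ to $\LL(A'_m)$ is $W^r[1]$. Its
transition maps are multiplications by the $c_i$, hence zero. As in
Step 1 we deduce from (L2) that
$$
\Win^\nabla(A',\Fc)\cong\varprojlim\Win^\nabla(A'_m)
\cong\varprojlim\Win(\DDD_{A'_m/E}),
$$
where the second equivalence is Theorem \ref{Th-kappa}.

The pro-ring $(A'_m/E)_m$ represents the formal completion of $R'$
along $\Fc R'$. So it can also be computed by the Koszul quotients for
generators of $\Fc R$. As $R$ is noetherian and $R'$ is flat over $R$,
it is isomorphic to the pro-ring $(R'/\Fc^mR')_m$ by the Artin--Rees
lemma; cf.\ \cite[17.3.5.7]{SAG}. Now Theorem \ref{Th-input}
identifies \eqref{Eq-c} with the functor from groups over $R'$ to
compatible systems of groups over the $R'/\Fc^mR'$, which is an
equivalence.

\smallskip
The theorem follows by taking the limit over $n$. Here, and at the end
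of Step 2, the subcategories match: all frames have the same closed
points, and a compatible system of finite groups is killed by a single
power of $p$.
\end{proof}

\begin{Cor}
\label{Co-nil}
If $\sigma_1$ is elementwise nilpotent on $\pi_*(\LL/p)$, then
Theorem \ref{Th-main} holds with windows over $\BBB(A)$ in place of
windows with connection.
\end{Cor}

\begin{proof}
By Theorem \ref{Th-crys} and \eqref{Eq-Theta}, $\rho$ is crystalline.
So $\iota$ is crystalline, and $\Win^\nabla(A,\Fc)\cong\Win(\BBB(A))$.
\end{proof}

%----------------------------------------------------------------
\section{Breuil windows and Breuil modules}

\begin{Lemma}
\label{Le-Br}
For a prism $A$, projective windows over $\BBB(A)$ are equivalent to
Breuil windows. If $A$ is noetherian without $p$-torsion, torsion
windows over $\BBB(A)$ are equivalent to Breuil modules.
\end{Lemma}

\begin{proof}
Cf.\ \cite[\S8]{La1} and \cite[Proposition 9.5.9]{MM}. Consider the
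discrete graded $S$-modules $M$ on which $t:M_i\to M_{i-1}$ is
bijective for $i<0$ and $u:M_i\to M_{i+1}$ is bijective for $i\geq0$.
They are equivalent to quadruples $(Q,P,\phi,\psi)$ with $\phi\psi=E$
and $\psi\phi=E$, by $Q=M_0$, $P=M_{-1}$, $\phi=t$, $\psi=u$.

A projective minuscule module is of this type with $Q$ and $P$ finite
projective. Conversely, let $Q$ and $P$ be finite projective and let
$\kappa$ be a closed point. Over $W(\kappa_\perf)$ the element $E$ is
a uniformiser. By elementary divisors, $\phi$ and $\psi$ therefore form
an exact periodic complex over $\kappa$. We lift bases of its two
cokernels to get a map from a free module to $M$. On $Q$ and $P$ this
map is bijective over $\kappa$, hence near $\kappa$. So $M$ is
projective.

Let $A$ be noetherian without $p$-torsion. If $Q$ and $P$ are finitely
generated, killed by a power of $p$, and of projective dimension at
most one, the kernel of a surjection from a free module to $M$ is
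projective by the above. So $M$ is torsion. Conversely, by Lemma
\ref{Le-free} a torsion module is the cofibre of a map of projective
modules. This map is bijective after inverting $p$, hence injective,
so the module is of the type just described.

In both cases $\tau^*M=P$ and $\sigma^*M=Q^{(\sigma)}$, and the lemma
follows.
\end{proof}

\begin{Prop}
\label{Pr-explicit}
Let $A$ be a prism such that $\pi_0\LL=\Omega$ and
$\LLL\to\pi_0\LLL$ is crystalline. Then projective windows with
connection are equivalent to Breuil windows with connection. If in
addition $A$ is noetherian and $A$ and $\Omega$ have no $p$-torsion,
torsion windows with connection are equivalent to Breuil modules with
connection.
\end{Prop}

\begin{proof}
We may replace $\LLL$ by $\pi_0\LLL$ in Definition \ref{Def-conn}.
Let $M$ be a window of the type considered. All base changes of $M$
that occur are discrete; for torsion windows this holds because the
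rings have no $p$-torsion. An isomorphism of modules
$\varepsilon:\partial_*M\cong\iota_*M_W$ which lifts the identity is
given by $\varepsilon(m\otimes1)=m\otimes1+D(m)$ for additive maps
$D:M_i\to M_{i-1}\otimes_A\Omega$ with
\begin{gather*}
D(am)=aD(m)+tm\otimes da,\\
D(tm)=tD(m),\qquad D(um)=uD(m)+m\otimes dE.
\end{gather*}
On $P=M_{-1}$ we can write $D=t\nabla$, where
$\nabla:P\to P\otimes_A\Omega$ satisfies the Leibniz rule. The second
equation forces $D=\nabla\phi$ on $Q=M_0$, and the last two equations
determine $D$ in all other degrees. Every $\nabla$ occurs, because
the remaining relation $D(ux)=uD(x)+x\otimes dE$ for $x\in P$ is the
Leibniz rule for $\nabla(Ex)$.

Now $\varepsilon$ is a map of windows if and only if
$\tau^*\varepsilon$ and $\sigma^*\varepsilon$ agree on the generators
$1\otimes q$ of $P$. The first sends $1\otimes q$ to
$1\otimes q+\nabla(1\otimes q)$. For the second, note that
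$x\otimes v=ux\otimes1$ in $M\otimes_ST$ for $x\in P$. So the
canonical map $(\iota_*M_W)_0\to\sigma^*\iota_*M_W$ sends
$x\otimes\omega$ to $F(x)\otimes\sigma_1(\omega)$, and
$\sigma^*\varepsilon$ sends $1\otimes q$ to
$1\otimes q+(F\otimes\sigma_1)(\nabla\phi(q))$. Thus the condition is
\eqref{Eq-hor}. A map of windows commutes with $\varepsilon$ if and
only if it commutes with $\nabla$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th-reg}]
As $R$ is regular, $A$ is noetherian and regular. For each maximal
ideal $\Fm$ of $A$ we have $p\notin\Fm^2$, as one sees from the map to
$W((A/\Fm)_\perf)$. So $A$ has no $p$-torsion and $A/p$ is regular.
By Popescu's theorem the cotangent complex of $A/p$ over $\FF_p$ is a
flat module in degree zero. Hence $\LL/p$ is discrete, which implies
that $\LL=\Omega$ and that $\Omega$ has no $p$-torsion. Now apply
Theorem \ref{Th-main} and Proposition \ref{Pr-explicit}.
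\end{proof}

%----------------------------------------------------------------
\section{Complete local rings}

Let $A$ be a complete noetherian local prism with $\Fc=\Fm$. Then $k$
is the perfect closure of the residue field $k_0$. Write $A$ as a
quotient of $C[[x_1,\ldots,x_r]]$ for a Cohen ring $C$ of $k_0$.
The relative cotangent complex has finitely generated homotopy groups,
and the completed cotangent complex of $C[[x_1,\ldots,x_r]]$ over $W$
is a completed free module. Hence $\pi_i\LL$ is finitely generated
over $W$ for $i\geq1$. Moreover $\pi_0\LL$ is the quotient of a
completed free module by a finitely generated submodule, which is
closed, so $\pi_0\LL=\Omega$. If $k_0$ has a finite $p$-basis,
$\Omega$ is finitely generated too.

\begin{Lemma}
\label{Le-Fitting}
Let $N$ be a finitely generated $W$-module with a $\sigma$-linear
endomorphism $\sigma_1$. If $1-g\sigma_1$ is injective on $N^n$ for all
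$n$ and all $g\in\GL_n(W)$, then $\sigma_1$ is topologically nilpotent.
\end{Lemma}

\begin{proof}
Write $N=N'\oplus N''$ with $\sigma_1$ bijective on $N'$ and
topologically nilpotent on $N''$. Let $e\in N^n$ be a minimal system of
generators of $N'$. Then $\sigma_1(e)$ is another one, so
$e=g\sigma_1(e)$ with $g$ invertible. Hence $N'=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th-loc}]
By Theorem \ref{Th-input}, windows over $\WWW$ with module $S_W^n$ or
$S_W(1)$ correspond to \'etale or multiplicative groups over $k$, as
can be checked over an algebraic closure. Such groups come from $R$.
Thus every $g\in\GL_n(W)$ occurs in \eqref{Eq-nabla} for the windows
$M,M'$ of two $p$-divisible groups over $R$.

The first two terms of \eqref{Eq-nabla} have no homotopy in positive
degrees, by Theorem \ref{Th-main} and by \eqref{Eq-RHom}. The map
between them is injective on $\pi_0$: by rigidity, a homomorphism of
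$p$-divisible groups over $R$ is determined by its fibre over $k$, and
thus by the map $M_W\to M'_W$. So the third term has no homotopy in
positive degrees, and $1-g\sigma_1$ is injective on $(\pi_i\LL)^n$ for
$i\geq1$. By Lemma \ref{Le-Fitting}, $\sigma_1$ is topologically
nilpotent on $\pi_i\LL$ for $i\geq1$. It is therefore nilpotent on each
homotopy group of $(\tau_{\geq1}\LL)/p$, and $\LLL\to\pi_0\LLL$ is
crystalline by Theorem \ref{Th-crys} and \eqref{Eq-Theta}. The first
assertion follows from Theorem \ref{Th-main} and Proposition
\ref{Pr-explicit}.

Next we show that (c) holds if and only if $\sigma_1$ is nilpotent on
$\Omega/p\Omega$. If $k_0$ is perfect, then $A=W\oplus J$ and
$\Omega/p\Omega=J/\Fm J$, and $\sigma_1$ is a unit multiple of $\delta$
on this space. Suppose that $k_0$ is not perfect. Up to a unit,
$\sigma_1$ on $\Omega/p\Omega$ is obtained by extension of scalars from
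the $p$-linear endomorphism $\lambda$ of $V=\Omega^1_A/\Fm\Omega^1_A$
with $\lambda(da)=a^{p-1}da+d\delta(a)$. Write $\bar\omega$ for the
image of $\omega$ under the surjection $V\to\Omega^1_{k_0}$. The class
of $\overline{\lambda(\omega)}$ modulo $dk_0$ is the image of
$\bar\omega$ under the inverse Cartier operator, which is injective.
So $\bar\omega\neq0$ implies $\overline{\lambda(\omega)}\neq0$. Since
$\Omega^1_{k_0}\neq0$, the map $\lambda$ is not nilpotent.

Consequently, if (c) holds, $\sigma_1$ is topologically nilpotent on
all $\pi_i\LL$. Then Corollary \ref{Co-nil} and Lemma \ref{Le-Br} give
(a) and the assertion on finite group schemes. Clearly (a) implies (b).

Assume (b). The first map in \eqref{Eq-nabla} is then bijective on
$\pi_0$. It is injective on $\pi_{-1}$, because an extension of
projective objects is projective, and a splitting of its underlying
window respects the connection by (b). So the third term has
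$\pi_0=0$, and $1-g\sigma_1$ is injective on $\Omega^n$ for all
invertible $g$. As $\Omega$ is finitely generated, Lemma
\ref{Le-Fitting} gives (c).
\end{proof}

\subsection*{Examples}
In the following examples $E=p$.

\begin{Example}
Let $A=\ZZ_p[[z-1]]$ with $\sigma(z)=z^p$. Then $\Omega=\ZZ_p\,dz$ and
$\sigma_1=\id$. For $a\in A$ consider the Breuil window with basis
$e_0,e_1$ and
$$
\phi(e_0)=f_0+af_1,\qquad\phi(e_1)=pf_1,
$$
where $f_i=1\otimes e_i$. Equation \eqref{Eq-hor} says that
$\nabla(f_1)=0$ and $\nabla(f_0)=f_1\otimes\omega$ with
$\omega=\sigma_1(\omega+da)$. For $a=0$ the connections are
parametrised by $\ZZ_p$. For $a=z$ there is none, so this window does
not come from a $p$-divisible group.
\end{Example}

\begin{Example}
\label{Ex-sing}
Let $A=\ZZ_p[z]/(z^p-1)$ with $\sigma(z)=1$. Then $\LL=\FF_p\,dz$ and
$\sigma_1=\id$. Take $M=S$ and $M'=S(1)$ with $g=1$, and reduce
\eqref{Eq-nabla} modulo $p$. The third term has $\pi_1=\FF_p$, and the
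second has $\pi_1=0$. This gives a non-zero map $M/p\to M'/p$ of
windows with connection which is zero on Breuil modules. So the functor
from finite group schemes to Breuil modules is not faithful.
\end{Example}

\begin{Example}
\label{Ex-inf}
Let $A$ be the completed local ring of $\ZZ_{(p)}\{x\}$ at the prime
ideal $(p)$. Its residue field has the infinite $p$-basis
$x_j=\delta^j(x)$, and $\sigma_1(dx_j)=x_j^{p-1}dx_j+dx_{j+1}$. So no
non-zero subspace $V\subset\Omega/p\Omega$ of finite dimension
satisfies $V\subseteq\sigma_1(V)$. Hence $1-g\sigma_1$ is injective on
$\Omega^n$ for every matrix $g$. By \eqref{Eq-nabla}, condition (b) of
Theorem \ref{Th-loc} holds, although (c) does not.
\end{Example}

%----------------------------------------------------------------
\end{document}
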